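\documentclass[pra]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{The critical norm of two-dimensional solitons in spin-orbit-coupled Bose-Einstein condensates with fractional kinetic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional (2D) attractive binary condensate with spin-orbit coupling (SOC) of strength $\lambda$ and fractional kinetic energy of L\'{e}vy index $\alpha$. Its solitons have so far been found numerically and by the variational approximation. For all $1<\alpha<2$ we prove that orbitally stable sets of solitons exist at every norm below a critical value $N_c$, the supremum of the norm on the least-action branch. We also prove that no soliton, whatever its shape, is a local minimum of the energy if its norm exceeds a fixed multiple of $N_c$. Both thresholds are of order $(\alpha-1)(2\lambda)^{-(2-\alpha)/(\alpha-1)}$, uniformly in $\alpha$ and $\lambda$. At $\alpha\rightarrow1$ the ratio of $N_c$ to this expression has a finite positive limit, fixed by a one-band problem with logarithmic dispersion. Thus $N_c$ vanishes in this limit only for $\lambda\geq1/2$, and it diverges exponentially for $\lambda<1/2$.
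\end{abstract}

\maketitle

\section{Introduction}

Fractional quantum mechanics describes particles whose classical motion consists of L\'{e}vy flights \cite{Laskin}. Their kinetic energy is $\frac12(-\nabla^2)^{\alpha/2}$, where $\alpha$ is the \textit{L\'{e}vy index}. The same operator can be emulated in optical cavities \cite{Longhi}, and its interplay with self-focusing has been studied widely, see the review \cite{review}. In two dimensions (2D), cubic attraction causes critical collapse at $\alpha=2$ and supercritical collapse at $\alpha<2$. Free-space solitons therefore need an additional stabilizing mechanism.

For a binary Bose-Einstein condensate with $\alpha=2$, spin-orbit coupling (SOC) provides such a mechanism. It supports solitons of the semi-vortex (SV) and mixed-mode (MM) types, with norms below the collapse threshold \cite{SLM}. Recently, Inui \cite{Inui} proved the existence of SVs, and the existence and stability of the set of energy minimizers, in that range of norms. His proof uses global minimization of the energy, which is impossible at $\alpha<2$, where the energy is unbounded from below at every norm.

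The fractional system was introduced by Sakaguchi and Malomed \cite{SM}. Using simulations and Gaussian trial functions, they found stable SVs and MMs at $1<\alpha<2$, for norms below a critical value. That value was computed at SOC strength $\lambda=1/2$ and was found to vanish at $\alpha=1$. They also proposed the law $\sqrt N\lambda^{1/(\alpha-1)}$ for the amplitude of a soliton of norm $N$ at $\lambda\rightarrow0$. To our knowledge, there has been no proof that stable solitons exist for any $\alpha<2$, no law for the dependence of the critical norm on $\alpha$, and no bound which excludes heavier stable solitons of other shapes.

The present work supplies these three results. The system and the precise statements are given in Section II. Stable solitons are constructed in Section III. Section IV contains the main new argument, an upper bound on the norm of every local minimizer of the energy. Section V treats the limits, and shows that the behavior at $\alpha\rightarrow1$ seen in Ref. \cite{SM} is that of a borderline value of $\lambda$.

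Several tools are borrowed. Stability through the least action goes back to Shatah \cite{Shatah}, and stability of sets of minimizers to Cazenave and Lions \cite{CL}. The identification of norms with slopes of the least action, without any uniqueness assumption, was developed for scalar equations in Refs. \cite{DST,DDGS}. A trial function of the Bessel type was used for the SOC system in Ref. \cite{Inui}. For the scalar equation in a bounded domain, the norm of solutions with bounded Morse index was estimated in Ref. \cite{PV} by blow-up analysis. Our bound uses instead the perturbations familiar from modulational instability, adapted to the two SOC bands so that it is uniform in $\alpha$.

\section{The 2D system}

For the spinor $\phi=(\phi_+,\phi_-)$, the system of Ref. \cite{SM} is
\begin{equation}
i\partial_t\phi=\tfrac12(-\nabla^2)^{\alpha/2}\phi+\lambda\Sigma\phi-F(\phi),
\label{GPE}
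\end{equation}
\begin{equation}
\Sigma\phi=\begin{pmatrix}(\partial_x-i\partial_y)\phi_-\\-(\partial_x+i\partial_y)\phi_+\end{pmatrix},\qquad
F(\phi)=\begin{pmatrix}(|\phi_+|^2+\gamma|\phi_-|^2)\phi_+\\(|\phi_-|^2+\gamma|\phi_+|^2)\phi_-\end{pmatrix},
\end{equation}
with $\lambda>0$ and $\gamma\geq0$. We assume $1<\alpha<2$ unless stated otherwise. Write $(u,w)=\int u^\dagger w\,d\mathbf r$ and $\langle u,w\rangle=\mathrm{Re}\,(u,w)$. The norm and the energy are
\begin{equation}
N=\langle\phi,\phi\rangle,\qquad
E=\tfrac12\langle\phi,(-\nabla^2)^{\alpha/2}\phi\rangle+\lambda\langle\phi,\Sigma\phi\rangle-\tfrac12V(\phi),
\end{equation}
where $V=\int\nu\,d\mathbf r$ and $\nu=|\phi_+|^4+|\phi_-|^4+2\gamma|\phi_+\phi_-|^2$. Note that
\begin{equation}
\tfrac12|\phi|^4\leq\nu\leq g|\phi|^4,\qquad g\equiv\max\{1,(1+\gamma)/2\}.
\end{equation}
A soliton is called \textit{energetically stable} if it is a local minimizer of $E$ at fixed $N$ in the energy space $H^{\alpha/2}(\mathbb R^2;\mathbb C^2)$. The minimum need not be strict. For $\alpha\leq1$ the energy space is $H^{1/2}$.

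Let $\mathbf p$ be the momentum and $k=|\mathbf p|$. The symbol $\Sigma(\mathbf p)$ is linear in $\mathbf p$, with eigenvalues $\mp k$. The projectors onto the lower and upper bands are $P_{1,2}=\frac12[1\mp\Sigma(\mathbf p)/k]$. The lower band, $k^\alpha/2-\lambda k$, has its minimum $-\mu_0$ on the ring $k=k_0$, where
\begin{equation}
k_0=(2\lambda/\alpha)^{1/(\alpha-1)},\qquad\mu_0=\tfrac12(\alpha-1)k_0^\alpha.
\end{equation}
The substitution $\phi=\sqrt{\mu_0}\,e^{i\mu_0t}\tilde\phi(k_0\mathbf r,\mu_0t)$ turns Eq. (\ref{GPE}) into $i\partial_t\tilde\phi=T\tilde\phi-F(\tilde\phi)$, with
\begin{equation}
T=\frac{k^\alpha+\alpha\Sigma}{\alpha-1}+1=\varepsilon_\alpha(k)+\kappa kP_2,\qquad
\varepsilon_\alpha(k)=\frac{k^\alpha-k}{\alpha-1}-k+1,\qquad\kappa=\frac{2\alpha}{\alpha-1}.
\label{T}
\end{equation}
The scaled norm $n=\langle\tilde\phi,\tilde\phi\rangle$ is related to the original one by
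\begin{equation}
N=N_0\,n,\qquad N_0=\frac{\alpha-1}{2}\left(\frac{\alpha}{2\lambda}\right)^{(2-\alpha)/(\alpha-1)}.
\label{N0}
\end{equation}
Up to a positive factor and a multiple of the norm, the energy becomes $\mathcal E(u)=\langle u,Tu\rangle-V(u)/2$. Solitons $\tilde\phi=e^{i\omega t}u$, with chemical potential $\mu=-\mu_0(1+\omega)$, satisfy
\begin{equation}
(T+\omega)u=F(u).
\label{stat}
\end{equation}
Since $k^\alpha$ is convex in $\alpha$, the function $\varepsilon_\alpha(k)$ is nondecreasing in $\alpha$. Hence
\begin{equation}
0\leq\varepsilon_1(k)\equiv k\ln k-k+1\leq\varepsilon_\alpha(k)\leq\varepsilon_2(k)=(k-1)^2.
\label{order}
\end{equation}

We treat two classes $\mathcal X$ in parallel. One is the whole energy space. The other is its SV subspace, $u=(f_+(r),f_-(r)e^{i\varphi})$ in polar coordinates, which is preserved by $T$ and $F$. For $\omega>0$, set
\begin{equation}
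B_\omega(u)=\langle u,(T+\omega)u\rangle,\qquad
m(\omega)=\inf_{0\neq u\in\mathcal X}\frac{B_\omega(u)}{\sqrt{V(u)}},\qquad d(\omega)=\tfrac12m(\omega)^2.
\label{m}
\end{equation}
Minimizers normalized by $B_\omega=V=m^2$ solve Eq. (\ref{stat}). Among its nonzero solutions in $\mathcal X$, they have the least action, $\mathcal E+\omega n=d(\omega)$. We call them \textit{least-action solitons}. The \textit{critical norm} $N_c=N_0\,n_c(\alpha,\gamma)$ is the supremum of their norms over all $\omega>0$. Each of the two classes has its own $N_c$.

The results, valid for all $\lambda>0$ and $\gamma\geq0$, are as follows.

\medskip\noindent\textbf{(A)} \textit{In either class, $N_0/g<N_c\leq CN_0$, with an absolute constant $C$. For every $0<N<N_c$ there is a nonempty set $\mathcal G$ of least-action solitons of norm $N$ which are local minimizers of $E$ at fixed norm in $\mathcal X$. This set is orbitally stable: every input in $\mathcal X$ sufficiently close to $\mathcal G$ gives a global solution, which stays in a prescribed $H^{\alpha/2}$ neighborhood of $\mathcal G$ at all times.}

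\medskip\noindent\textbf{(B)} \textit{Every energetically stable soliton has $N\leq C_\gamma N_0$, where $C_\gamma$ depends only on $\gamma$. For $0<\alpha\leq1$ there are no energetically stable solitons.}

\medskip\noindent\textbf{(C)} \textit{In either class there is a number $0<n_1(\gamma)<\infty$, defined by Eq. (\ref{n1}) below, such that, uniformly in $\lambda$,}
\begin{equation}
N_c=\left[\frac{e\,n_1(\gamma)}{2}+o(1)\right](\alpha-1)\,(2\lambda)^{-(2-\alpha)/(\alpha-1)}\qquad(\alpha\rightarrow1).
\label{law}
\end{equation}
\textit{At fixed $\lambda$, $\liminf_{\alpha\rightarrow2}N_c\geq N_{\rm Townes}/g$, where $N_{\rm Townes}\approx5.85$ is the norm of the Townes soliton.}

\medskip\noindent\textbf{(D)} \textit{At fixed $\alpha$, $\gamma$, $N$ and small $\lambda$, the set $\mathcal G$ can be chosen so that its members satisfy $\max|\phi|\leq C_{\alpha,\gamma}N\lambda^{(4-\alpha)/(2(\alpha-1))}$.}

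\medskip
By (A) and (B), the supremum of the norms of \emph{all} energetically stable solitons lies between $N_0/g$ and $C_\gamma N_0$. For comparison with Ref. \cite{SM}, the collapse point found there for SVs at $\alpha=1.5$, $\gamma=0$, $N=0.5$ is $\lambda\approx2.4$, which corresponds to $N\approx6.4N_0$.

\section{Stable solitons below the critical norm}

\subsection{The least-action branch}

For $\omega>0$, the form $B_\omega$ is equivalent to the squared $H^{\alpha/2}$ norm. We first show that every minimizing sequence in Eq. (\ref{m}), normalized by $V(u_j)=1$, has a subsequence which converges strongly, after translations in the unrestricted class.

As $2<4<4/(2-\alpha)$, Lions' lemma \cite{Lions} gives unit disks on which the $L^2$ norms of $u_j$ stay bounded away from zero. In the SV class $|u_j|$ is radial, so these disks remain in a bounded region. In either class we obtain a weak limit $u\neq0$, with convergence almost everywhere. Put $v=V(u)\in(0,1]$. The Brezis-Lieb lemma \cite{BL} gives $V(u_j-u)\rightarrow1-v$, and therefore
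\begin{equation}
m=B_\omega(u)+\lim B_\omega(u_j-u)\geq m\left(\sqrt v+\sqrt{1-v}\right).
\end{equation}
This forces $v=1$ and $B_\omega(u_j-u)\rightarrow0$. Thus least-action solitons exist at every $\omega>0$.

These solitons are bounded functions. Indeed, if $u\in H^s$ with $\alpha/2\leq s<2/3$, the Sobolev embedding gives $F(u)\in H^{3s-2}$. Then Eq. (\ref{stat}) gives $u\in H^{3s-2+\alpha}$, a gain of at least $2(\alpha-1)$ derivatives. After finitely many steps $F(u)\in L^2$, so $u\in H^\alpha\subset L^\infty$.

Next we estimate $m$. The lower-band trial function with Fourier transform $\hat u=a(k)(1,ie^{i\arg\mathbf p})$ belongs to both classes. For $\omega\leq1$, let $a$ be the indicator function of $1\leq k\leq1+\sqrt\omega$. Then $B_\omega\leq C\omega^{3/2}$ by Eq. (\ref{order}), and
\begin{equation}
u_+(r)=\int_1^{1+\sqrt\omega}J_0(kr)\,k\,dk.
\end{equation}
The region $r\leq1/2$ gives $V\geq c\,\omega^2$. Moreover, $u_+/\sqrt\omega\rightarrow J_0(r)$ pointwise, and $J_0\notin L^4(\mathbb R^2)$. Fatou's lemma then gives $V/\omega^2\rightarrow\infty$ as $\omega\rightarrow0$. For $\omega\geq1$, the indicator function of $k\leq\sqrt\omega$ gives $B_\omega\leq C\omega^2$ and $V\geq c\,\omega^3$. Consequently, uniformly in $\alpha$ and $\gamma$,
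\begin{equation}
m(\omega)^2\leq C\omega\quad(\omega>0),\qquad m(\omega)^2/\omega\rightarrow0\quad(\omega\rightarrow0).
\label{upper}
\end{equation}
For a lower bound we use $\varepsilon_1(k)+\omega\geq k\ln(1+\omega)$ and the sharp Sobolev inequality $\sqrt\pi\,\|f\|_4^2\leq\langle f,kf\rangle$ \cite{Lieb}. Applied to both components, they give
\begin{equation}
m(\omega)^2\geq(\pi/g)\ln^2(1+\omega).
\label{lower}
\end{equation}

The function $m$ is concave, being an infimum of affine functions. It is strictly increasing because the infimum is attained. It extends continuously by $m(0)=0$. Using a least-action soliton of frequency $\omega$ and norm $n$ as a trial function at $\omega'$, we find
\begin{equation}
m(\omega')\leq m(\omega)+(\omega'-\omega)\,n/m(\omega).
\label{tangent}
\end{equation}
In terms of the right and left derivatives of $d$, this implies
\begin{equation}
d'_+(\omega)\leq n\leq d'_-(\omega).
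\label{slopes}
\end{equation}
As $d$ is locally Lipschitz on $(0,\infty)$ and continuous at $0$, it follows that
\begin{equation}
n_c=\sup_{0\leq\omega_1<\omega_2}\frac{d(\omega_2)-d(\omega_1)}{\omega_2-\omega_1}.
\label{nc}
\end{equation}
Every least-action soliton has $\omega n\leq B_\omega=m^2$, so $n_c\leq C$ by Eq. (\ref{upper}). Equations (\ref{lower}) and (\ref{nc}) give
\begin{equation}
n_c\geq d(4)/4\geq\pi(\ln5)^2/(8g)>1/g.
\label{explicit}
\end{equation}
These are the bounds stated in (A).

\subsection{The potential well}

Fix $0<n<n_c$, and let $G(\omega)=d(\omega)-n\omega$. Then $G(0)=0$, and $G<0$ at small $\omega$ by Eq. (\ref{upper}). By Eq. (\ref{nc}), there are $\omega_1<\omega_2$ with $G(\omega_1)<G(\omega_2)$. Hence the minimum $G_*$ of $G$ on $[0,\omega_2]$ is negative and is attained on a compact set $Z\subset(0,\omega_2)$.

At $\omega\in Z$ we have $d'_-\leq n\leq d'_+$. Comparison with Eq. (\ref{slopes}) shows that every least-action soliton of that frequency has norm exactly $n$. Let $\mathcal G$ be the set of all these solitons, for all $\omega\in Z$. It is bounded in $H^{\alpha/2}$, and $\mathcal E=G_*$ on it.

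Consider the well $\mathcal U=\{u\in\mathcal X:0<V(u)\leq m(\omega_2)^2\}$. For $u\in\mathcal U$, define $\omega_u\in(0,\omega_2]$ by $m(\omega_u)^2=V(u)$. Then
\begin{equation}
\mathcal E(u)=G(\omega_u)+\left[B_{\omega_u}(u)-m(\omega_u)\sqrt{V(u)}\right]+\omega_u\left(n-\|u\|_2^2\right),
\label{well}
\end{equation}
and the square bracket is nonnegative. Thus the members of $\mathcal G$ minimize $\mathcal E$ at norm $n$ in $\mathcal U$. They lie in the interior of $\mathcal U$, so they are local minimizers.

Suppose now that $u_j\in\mathcal U$, $\|u_j\|_2^2\rightarrow n$ and $\mathcal E(u_j)\rightarrow G_*$. By Eq. (\ref{well}), $G(\omega_{u_j})\rightarrow G_*$ and the bracket tends to zero. Along a subsequence, $\omega_{u_j}\rightarrow\omega\in Z$, and $u_j$ is a minimizing sequence for $m(\omega)$. The compactness proved above gives
\begin{equation}
\mathrm{dist}_{H^{\alpha/2}}(u_j,\mathcal G)\rightarrow0.
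\label{dist}
\end{equation}

\subsection{The evolution}

We check that the initial-value problem is well posed in the energy space, following the method used for the scalar equation in Refs. \cite{HS,Dinh}. Let $f_\Lambda$ be a dyadic piece of $f$, with momenta $k\sim\Lambda$. After rescaling to $k\sim1$, the nonconstant part of the phase of $e^{-itT}$ on either band is proportional to $k^\alpha\pm\alpha\Lambda^{1-\alpha}k$. For large $\Lambda$ its Hessian is uniformly nondegenerate, and the projectors are smooth there. The stationary-phase method bounds the corresponding kernel by $C\Lambda^2(1+\Lambda^\alpha|t|)^{-1}$. The standard duality argument \cite{KT} and Bernstein's inequality then give, for any $a>2$,
\begin{equation}
\|e^{-itT}f_\Lambda\|_{L^a_tL^\infty}\leq C\Lambda^{1-\alpha/a}\|f_\Lambda\|_2.
\end{equation}
Because $\alpha>1$, we can take $a>2$ with $1-\alpha/a<\alpha/2$. Summing over $\Lambda$, and using Bernstein's inequality for bounded momenta, we obtain $\|e^{-itT}f\|_{L^a([0,1];L^\infty)}\leq C\|f\|_{H^{\alpha/2}}$.

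Recall the product estimate $\|fh\|_{H^s}\leq C(\|f\|_\infty\|h\|_{H^s}+\|h\|_\infty\|f\|_{H^s})$ for $s>0$ \cite{KP}. It shows that the Duhamel map is a contraction on a ball of $C([0,\tau];H^{\alpha/2})\cap L^a([0,\tau];L^\infty)$, the cubic term carrying the small factor $\tau^{1-2/a}$. The time $\tau$ depends only on the $H^{\alpha/2}$ norm of the input. The same estimate propagates higher regularity, so conservation of $n$ and $\mathcal E$ follows by approximation with smooth inputs. The iteration preserves the SV class.

Now take an input in $\mathcal X$ close to $\mathcal G$. It lies in $\mathcal U$, with norm close to $n$ and energy close to $G_*$. The solution cannot reach $V=m(\omega_2)^2$, where Eq. (\ref{well}) would give $\mathcal E\geq G(\omega_2)-o(1)$, while $G(\omega_2)>G_*$. Inside $\mathcal U$, the quantity $\langle u,Tu\rangle=\mathcal E+V/2$ is bounded, so the solution is global.

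If $\mathcal G$ were unstable, there would be inputs approaching $\mathcal G$ whose solutions, at suitable times, stay a fixed distance away from it. By the conservation laws, those states would contradict Eq. (\ref{dist}). This proves (A).

\subsection{Dilations}

Under the norm-preserving dilation $\phi\rightarrow s\phi(s\mathbf r)$, the three terms of $E$ acquire the factors $s^\alpha$, $s$ and $s^2$. For $0<\alpha\leq1$ this gives $d^2E/ds^2<0$, which proves the second statement of (B).

For $1<\alpha<2$, let $u$ be a local minimizer in either class, and put $K=\langle u,k^\alpha u\rangle$, $S=\langle u,\Sigma u\rangle$. The first and second derivatives at $s=1$ give
\begin{equation}
V=\frac{\alpha(K+S)}{\alpha-1},\qquad V\leq\alpha K.
\label{dil}
\end{equation}
The first relation and $B_\omega(u)=V$ yield $K=(1+\omega)n$. By H\"{o}lder's inequality, $|S|\leq K^{1/\alpha}n^{1-1/\alpha}=K(1+\omega)^{-(\alpha-1)/\alpha}$. Substituting this in Eq. (\ref{dil}), we find
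\begin{equation}
1+\omega\leq(2-\alpha)^{-\alpha/(\alpha-1)}.
\label{window}
\end{equation}
The right-hand side tends to $e$ as $\alpha\rightarrow1$.

\section{The upper bound for all energetically stable solitons}

Let $u$ be an energetically stable soliton with norm $n$ and frequency $\omega$. No symmetry or least-action property is assumed. We abbreviate $F=F(u)$, $V=V(u)$, $B=B_\omega$ and $\varepsilon=\varepsilon_\alpha$.

The idea is that a modulation of $u$ with wavenumbers up to $R\sim\sqrt{V/n}$ lowers the action, and is forbidden only by the conservation of the norm. Plancherel's theorem shows that this constraint is too weak when $n$ is large. A plain modulation would excite the upper band, at a cost proportional to $\kappa\sim1/(\alpha-1)$, so it has to be modified.

\subsection{The second variation}

The second variation of the action in the direction $w$ is $B(w)-W_0(w)-W_1(w)$, where
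\begin{eqnarray}
W_0(w)&=&\int\left(2|u_+w_+|^2+2|u_-w_-|^2+\gamma|u_+w_-+u_-w_+|^2\right)d\mathbf r,\notag\\
W_1(w)&=&\mathrm{Re}\int\left[(u_+^*w_+)^2+(u_-^*w_-)^2+2\gamma\,u_+^*w_+u_-^*w_-\right]d\mathbf r.
\end{eqnarray}
It is nonnegative whenever $\langle u,w\rangle=0$. Take normalized lower-band wave packets whose momenta shrink to a point of the ring $k=1$. They tend to zero weakly and in $L^4$, and $B$ tends to $\omega$ on them. Removing their vanishing projection on $u$, we conclude that $\omega\geq0$. Hence $B\geq0$.

Define
\begin{equation}
b=\frac1{1+\gamma},\qquad W=W_0+bW_1,\qquad L=B-W.
\end{equation}
Since $|W_1|\leq(1+\gamma)W_0/2$, the form $W$ is nonnegative. Replacing $w$ by $iw$ changes the sign of $W_1$ and leaves $B$ and $W_0$ unchanged. So $L(w)$ is a convex combination of the second variations along $w$ and $iw$, and $L(w)\geq0$ whenever $(u,w)=0$.

For any bounded function $\chi$, the associated real bilinear forms satisfy
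\begin{equation}
W_0(\chi u,w)=2\langle\chi F,w\rangle,\qquad W_1(\chi u,w)=\langle\chi^*F,w\rangle.
\label{bil}
\end{equation}
For real $\chi$, the inequality $W(w-\chi u/2)\geq0$ therefore reads
\begin{equation}
W(w)\geq(2+b)\left[\langle\chi F,w\rangle-\tfrac14\int\chi^2\nu\,d\mathbf r\right].
\label{Wlow}
\end{equation}

For arbitrary $w$, put $c=(u,w)/n$, so that $L(w-cu)\geq0$. Equations (\ref{stat}) and (\ref{bil}) give $L(cu,w)=-\langle(c+bc^*)F,w\rangle$ and $L(cu)\leq0$. Hence $L(w)\geq2L(cu,w)$. The Cauchy-Schwarz inequality for $B$ gives $|(F,w)|\leq\sqrt{VB(w)}$, and we arrive at
\begin{equation}
L(w)\geq-4|c|\sqrt{VB(w)}.
\label{Llow}
\end{equation}

\subsection{Two properties of the bands}

First, for each $\eta>0$ there is $C_\eta$, independent of $\alpha$, such that
\begin{equation}
\varepsilon(k')\leq(1+\eta)\,\varepsilon(k)+C_\eta(k'-k)^2\qquad(k,k'\geq0).
\label{shift}
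\end{equation}
To see this, choose $\delta\in(0,1)$ with $\varepsilon_1(\delta)\geq(1+\eta)^{-1/2}$, and let $\tilde\varepsilon(k)=\varepsilon(\max\{k,\delta\})$. As $\varepsilon$ decreases from $1$ on $[0,\delta]$, Eq. (\ref{order}) gives $\tilde\varepsilon\leq\varepsilon\leq(1+\eta)^{1/2}\tilde\varepsilon$. For $k\geq\delta$ we have $0<\varepsilon''=\alpha k^{\alpha-2}\leq2/\delta$. Together with $\varepsilon(1)=\varepsilon'(1)=0$, this gives $(\varepsilon')^2=2\int_1^k\varepsilon'\varepsilon''\leq4\varepsilon/\delta$. Thus $\sqrt{\tilde\varepsilon}$ is Lipschitz with constant $\delta^{-1/2}$, and Eq. (\ref{shift}) follows.

Second, for a symbol $M(\mathbf p)$, let $\overline M(\mathbf p)$ be the average of $M(\mathbf p+\mathbf q)$ over the disk $|\mathbf q|\leq R$. The average $h$ of $|\mathbf p|$ is radial and convex, so $\nabla h=\beta(k)\,\mathbf p/k$ with $0\leq\beta\leq1$. Its Laplacian is the average of $1/|\mathbf p|$, which is at most $2/R$. The divergence theorem then gives $\beta\leq k/R$. Since $\nabla h$ is the average of $\mathbf p/|\mathbf p|$ and $\Sigma(\mathbf p)$ is linear, we obtain
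\begin{equation}
\overline{P_1}=\theta P_1+(1-\theta)P_2,\qquad\overline{P_2}=(1-\theta)P_1+\theta P_2,\qquad
\frac12\leq\theta\equiv\frac{1+\beta}2\leq\min\left\{1,\frac{k+R}{2R}\right\}.
\label{theta}
\end{equation}
In particular, the averaged projectors do not couple the two bands.

\subsection{Modulation of the soliton}

We use the perturbations
\begin{equation}
w=P_1(\chi u)+P_2(\chi z),\qquad z=\psi(k)P_2u,\qquad\psi(k)=\frac k{k+R},
\label{w}
\end{equation}
with $\chi=\cos(\mathbf q\cdot\mathbf r)$ or $\chi=\sin(\mathbf q\cdot\mathbf r)$. Let $[\![\,\cdot\,]\!]$ denote the sum over these two choices, averaged over $|\mathbf q|\leq R$. Then $[\![\chi^2]\!]=1$, and $[\![\chi M\chi]\!]=\overline M$ for any Fourier multiplier $M$.

Write $\hat u_j=P_j\hat u$. From Eqs. (\ref{stat}) and (\ref{theta}),
\begin{equation}
X\equiv[\![\langle\chi F,w\rangle]\!]=\int\left[\theta(\varepsilon+\omega)|\hat u_1|^2+\sigma(\varepsilon+\omega+\kappa k)|\hat u_2|^2\right]d\mathbf p,\qquad\sigma=1-\theta+\theta\psi.
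\label{X}
\end{equation}
The choice of $\psi$ gives $1-\sigma=\theta R/(k+R)\leq1/2$, and also $\psi\leq\sigma\leq1$. With $\theta$ and $\sigma$ replaced by $1$, the integral in Eq. (\ref{X}) would equal $B(u)=V$. Therefore
\begin{equation}
V/2\leq X\leq V.
\label{XV}
\end{equation}

The two terms of $w$ lie in different bands, so their contributions to $B$ add. We apply Eq. (\ref{shift}) to $\varepsilon(|\mathbf p+\mathbf q|)$, and bound $|\mathbf p+\mathbf q|P_2(\mathbf p+\mathbf q)$ by $k+R$. Using $\psi^2(k+R)=\psi k$, we find
\begin{eqnarray}
[\![B(w)]\!]&\leq&(1+\eta)\int(\varepsilon+\omega)\left[\theta|\hat u_1|^2+(1-\theta+\theta\psi^2)|\hat u_2|^2\right]d\mathbf p
+\kappa\int\psi k|\hat u_2|^2d\mathbf p+2C_\eta R^2n\notag\\
&\leq&(1+\eta)X+2C_\eta R^2n.
\label{Bup}
\end{eqnarray}
The large parameter $\kappa$ has been absorbed in $X$.

Now choose
\begin{equation}
\eta=\frac b4,\qquad R^2=\frac{bV}{32C_\eta n}.
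\label{R}
\end{equation}
Equations (\ref{Wlow}), (\ref{XV}) and (\ref{Bup}) give $[\![B(w)]\!]\leq2V$ and
\begin{equation}
[\![L(w)]\!]\leq-\left(1+\frac{3b}4\right)X+\frac{2+b}4V+\frac{bV}{16}\leq-\frac{bV}{16}.
\end{equation}
We compare this with the average of Eq. (\ref{Llow}). By the Cauchy-Schwarz inequality,
\begin{equation}
[\![\,|c|^2]\!]\geq2^{-13}b^2.
\label{clow}
\end{equation}

On the other hand, for the perturbation (\ref{w}),
\begin{equation}
nc=\int\chi\varrho\,d\mathbf r,\qquad\varrho=(P_1u)^\dagger u+(P_2u)^\dagger z.
\end{equation}
The symbols $P_1$, $P_2$ and $\psi$ have first and second derivatives bounded by $C/k$ and $C/k^2$, uniformly in $R$. By Mikhlin's theorem \cite{Grafakos}, they define operators on $L^4$ whose norms are bounded independently of $R$. Hence $\|\varrho\|_2^2\leq C\|u\|_4^4\leq2CV$. Plancherel's theorem and Eq. (\ref{R}) yield
\begin{equation}
[\![\,|c|^2]\!]\leq\frac{4\pi\|\varrho\|_2^2}{R^2n^2}\leq\frac{C'C_\eta}{b\,n},
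\label{cup}
\end{equation}
with an absolute constant $C'$. Equations (\ref{clow}) and (\ref{cup}) give $n\leq2^{13}C'C_\eta/b^3$. This bound depends only on $\gamma$, which completes the proof of (B).

\section{The limit cases}

In this section the dependence of $m$ and $d$ on $\alpha$ is shown by a subscript. For any $\eta>0$ we have, pointwise, $\nu(u'+u'')\leq(1+\eta)^2\nu(u')+C_{\eta,\gamma}|u''|^4$. The Sobolev inequality turns this into
\begin{equation}
\sqrt{V(u'+u'')}\leq(1+\eta)\sqrt{V(u')}+C'_{\eta,\gamma}\langle u'',ku''\rangle.
\label{split}
\end{equation}

\subsection{The limit $\alpha\rightarrow1$}

As $\kappa\rightarrow\infty$, the upper band drops out. Define
\begin{equation}
m_1(\omega)=\inf_{0\neq u=P_1u}\frac{\langle u,(k\ln k-k+1+\omega)u\rangle}{\sqrt{V(u)}},\qquad
n_1=\sup_{0<\omega_1<\omega_2}\frac{m_1(\omega_2)^2-m_1(\omega_1)^2}{2(\omega_2-\omega_1)},
\label{n1}
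\end{equation}
where $u$ is restricted to the SV form when that class is considered. The function $m_1$ is concave. It obeys Eqs. (\ref{upper}) and (\ref{lower}) by the same proofs, so $n_1>1/g$.

Trial functions with bounded momenta are dense in this problem, and they give $\limsup m_\alpha\leq m_1$. Conversely, Eqs. (\ref{T}), (\ref{order}) and (\ref{split}), with $u'=P_1u$ and $u''=P_2u$, give
\begin{equation}
\sqrt{V(u)}\leq\max\left\{\frac{1+\eta}{m_1(\omega)},\frac{C'_{\eta,\gamma}}\kappa\right\}B_\omega(u).
\end{equation}
Thus $m_\alpha\rightarrow m_1$. By concavity, the convergence is locally uniform in $\omega>0$. Equation (\ref{nc}) now shows that $\liminf n_c\geq n_1$, and in particular that $n_1$ is finite.

For the opposite inequality, take $\alpha_j\rightarrow1$. By (A), there are least-action solitons which are local minimizers and have norms $n^{(j)}$ with $n_c(\alpha_j)-n^{(j)}\rightarrow0$. Their frequencies $\omega_j$ are bounded, by Eq. (\ref{window}). They also stay away from zero, by $n^{(j)}\leq m_{\alpha_j}(\omega_j)^2/\omega_j$ and Eq. (\ref{upper}). Pass to a subsequence with $\omega_j\rightarrow\omega_*>0$. For $0<\omega'<\omega_*$, Eq. (\ref{tangent}) gives
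\begin{equation}
\limsup n^{(j)}\leq m_1(\omega_*)\,\frac{m_1(\omega_*)-m_1(\omega')}{\omega_*-\omega'}.
\end{equation}
As $\omega'\rightarrow\omega_*$, the right-hand side tends to the left derivative of $m_1^2/2$, which is at most $n_1$. Therefore $n_c\rightarrow n_1$. Since $n_c$ does not depend on $\lambda$, and $\alpha^{(2-\alpha)/(\alpha-1)}\rightarrow e$, Eq. (\ref{N0}) gives Eq. (\ref{law}).

There are thus three regimes as $\alpha\rightarrow1$.

(i) For $\lambda>1/2$, the critical norm vanishes exponentially in $1/(\alpha-1)$.

(ii) For $\lambda=1/2$, it vanishes linearly, $N_c\simeq(e\,n_1/2)(\alpha-1)$. This is the value used for the critical-norm curves in Ref. \cite{SM}. It is special because the lower band of the system with $\alpha=1$ is then exactly flat.

(iii) For $\lambda<1/2$, the critical norm diverges exponentially. Stable solitons of any prescribed norm exist when $\alpha$ is close enough to $1$. Their length unit $1/k_0$ diverges in the limit, in agreement with the absence of energetically stable solitons at $\alpha=1$.

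\subsection{The limit $\alpha\rightarrow2$}

Fix $0<\eta<1$ and $\omega>1/\eta$. Split $u$ into the parts $u'$ and $u''$ with $k\leq\Lambda$ and $k>\Lambda$. As $\varepsilon_1(k)/k\rightarrow\infty$, the last term of Eq. (\ref{split}) is an arbitrarily small multiple of $B_\omega(u'')$ for large $\Lambda$, uniformly in $\alpha$. With $\Lambda$ fixed and $\alpha$ close to $2$, we have on $k\leq\Lambda$
\begin{equation}
\varepsilon_\alpha+\omega\geq(1-\eta)(\varepsilon_2+\omega)\geq(1-\eta)\left[(1-\eta)k^2+\omega-1/\eta\right].
\end{equation}
The sharp Gagliardo-Nirenberg inequality \cite{Weinstein}, applied to $|u'|$, reads $N_{\rm Townes}V(u')\leq g\|\nabla u'\|_2^2\|u'\|_2^2$. It follows that
\begin{equation}
\liminf_{\alpha\rightarrow2}d_\alpha(\omega)\geq\frac{(1-\eta)^3}{(1+\eta)^2}\,\frac{2N_{\rm Townes}}g\left(\omega-\frac1\eta\right).
\end{equation}
We use $n_c\geq d_\alpha(\omega)/\omega$, and let $\omega\rightarrow\infty$ and then $\eta\rightarrow0$. Since $N_0\rightarrow1/2$, this completes the proof of (C). In this limit, (A) therefore covers the whole range of norms below the collapse threshold of the non-fractional system \cite{SLM,Inui}.

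\subsection{The limit $\lambda\rightarrow0$}

At fixed $N$, this limit means $n=N/N_0\rightarrow0$. By Eq. (\ref{explicit}), we may take $\omega_2=4$ in Section III. As $G_*<0$, each $u\in\mathcal G$ has $V=2d(\omega)<2n\omega\leq8n$.

Let $A=\|u\|_\infty\leq\int|\hat u|\,d\mathbf p$. For $k\leq2$ we use the Cauchy-Schwarz inequality, with $\varepsilon_\alpha\geq c(k-1)^2$ and $B_\omega(u)=V$. For $k>2$ we use Eq. (\ref{stat}) and the square integrability of $1/\varepsilon_\alpha$. This gives
\begin{equation}
A\leq C\omega^{-1/4}\sqrt V+C\|F(u)\|_2\leq C\omega^{-1/4}\sqrt V+C'A\sqrt V.
\end{equation}
For small $n$ the last term is absorbed, so $A\leq C\omega^{-1/4}\sqrt V$. Together with $V\leq gA^2n$, this gives $\sqrt\omega\leq Cn$. Then $V<2n\omega$ gives $A\leq Cn$. In the original units the amplitude is $\sqrt{\mu_0}A\leq CNk_0^{(4-\alpha)/2}$, which is (D).

Since $(4-\alpha)/2>1$, these amplitudes vanish faster than the law $\sqrt N\lambda^{1/(\alpha-1)}$ of Ref. \cite{SM}. That law corresponds to a soliton of width $\sim1/k_0$, whereas the solitons in $\mathcal G$ become much wider than $1/k_0$. We do not claim that the exponent in (D) is optimal.

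\section{Conclusion}

We have proved that SOC stabilizes 2D solitons against the supercritical collapse for every L\'{e}vy index $1<\alpha<2$, and at every norm below the top of the least-action branch. No soliton of any shape is energetically stable above a fixed multiple of that norm, and none is energetically stable at $\alpha\leq1$. The threshold is of order $(\alpha-1)(2\lambda)^{-(2-\alpha)/(\alpha-1)}$ in the entire parameter range. Its asymptotic form at $\alpha\rightarrow1$, Eq. (\ref{law}), separates vanishing from divergence at $\lambda=1/2$.

Some questions remain open. The stability obtained here is that of sets of solitons, because uniqueness is not known. In the SV class it is proved only against perturbations of the same symmetry. In the unrestricted class all perturbations are allowed, but we do not determine whether the solitons are SVs, MMs or other states. This may depend on the norm, as a ring of dispersion minima breaks the symmetry of ground states in related scalar equations \cite{LW}. The bound (B) does not exclude dynamically stable states which are not local minimizers. Natural next steps are to evaluate $n_1(\gamma)$, and to decide whether the supremum of the norms of all energetically stable solitons equals $N_c$ exactly.

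\end{document}
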